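\documentclass[11pt]{article}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{cite}

\title{Fedosov bimodules and deformed Hermitian metrics
  from a linking algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}    {{\mathrm i}}
\newcommand{\cc}[1] {\overline{{#1}}}
\newcommand{\id}    {{\mathsf{id}}}
\newcommand{\ad}    {{\mathrm{ad}}}
\newcommand{\End}   {{\mathsf{End}}}
\newcommand{\diag}  {{\mathrm{diag}}}
\newcommand{\W}     {{\mathcal{W}}}
\newcommand{\A}     {{\mathcal{A}}}
\newcommand{\Sc}    {{\mathcal{S}}}
\newcommand{\Lk}    {{\mathcal{L}}}
\newcommand{\one}   {{\mathbf{1}}}
\newcommand{\br}    {{\boldsymbol{r}}}
\newcommand{\bR}    {{\boldsymbol{R}}}
\newcommand{\bD}    {{\mathbb{D}}}
\newcommand{\btau}  {{\boldsymbol{\tau}}}
\newcommand{\bh}    {{\boldsymbol{h}}}
\newcommand{\il}    {\frac{\im}{\lambda}}

\newtheorem{lemma}{Lemma}
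\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\par\noindent{\sc Proof:}}
  {\hspace*{\fill}$\square$\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
    Waldmann extended Fedosov's construction so as to deform the
    sections of a vector bundle $E$ with connection over a symplectic
    manifold into a bimodule. We show that this bimodule is an
    off-diagonal block of the Fedosov algebra of
    $\End(E \oplus \mathbb{C})$. Its Leibniz rules, flatness and
    Taylor series therefore need no proofs of their own, and the
    deformed Hermitian metric is a product in this algebra. We include
    a complete construction of the algebra, which takes one non-linear
    recursion and one invertible linear operator and stays within
    formal power series. Morita equivalence, the relation between the
    characteristic classes and the positivity of the metric then
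    follow in a few lines each.
\end{abstract}

\section{Introduction}

In deformation quantization \cite{bayen} the observables of a quantum
system are described by a star product, an associative deformation of
the algebra of functions on the phase space $M$. For symplectic $M$,
Fedosov \cite{fedosov:94,fedosov:96} obtained star products from flat
connections on a bundle of Weyl algebras, and in the same way he
deformed the algebra $\Gamma^\infty(\End(E))$ of a vector bundle
$E \to M$. The sections of $E$ form a bimodule for the two classical
algebras. Bursztyn and Waldmann studied the deformations of this
bimodule \cite{bw:00} and used them to classify symplectic star
products up to Morita equivalence \cite{bw:02}.

A deformed bimodule for Fedosov's two algebras, built canonically from
the connections, was found by Waldmann \cite{waldmann}. His proof
starts from the Fedosov derivatives $\mathcal{D}$ for functions and
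$\mathcal{D}'$ for endomorphisms. The latter is first defined on a
space of Laurent series, and inductions are needed to exclude negative
powers and to compare it with $\mathcal{D}$. A third derivative
$\mathcal{D}^E$ is then introduced. Its two Leibniz rules and its
flatness are verified by computation, and its kernel is determined by
two more contraction arguments. A Hermitian metric calls for further
compatibility checks. The same scheme is followed for products of Wick
type in \cite{nw}. Related constructions for several bundles and their
pairings are given by Dobrski \cite{dobrski} and, on K\"ahler
manifolds, by Yau \cite{yau}.

Our aim is a simpler proof of Waldmann's results
\cite[Thms.~3 and~4, Cors.~1 and~2]{waldmann}, for the same objects
and in the same generality. It rests on one observation: if
$E \oplus \mathbb{C}$ carries the direct sum connection, then
$\mathcal{D}'$, $\mathcal{D}^E$ and $\mathcal{D}$ are three blocks of
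the \emph{single} Fedosov derivative of $\End(E \oplus \mathbb{C})$.
No Fedosov theory for modules is needed. Given Fedosov's theorems on
endomorphism bundles, which are quoted in \cite{waldmann}, the main
theorem comes down to the one-line identity \eqref{eq:block} below. We
shall not assume those theorems, however, but prove what we need.

The tools are borrowed. Placing a bimodule in the corner of a matrix
algebra is the linking algebra technique of Morita theory
\cite{bgr}. Corners also occur in \cite{bw:00}, where they are cut out
by projections which have to be deformed; ours are parallel and remain
undeformed. The recursion and the use of the Bianchi identity in
Section~\ref{sec:der} are Fedosov's. The operator $U$ used there is
familiar from homological perturbation theory, and its analog for
Kapranov's connection appears in \cite[Lem.~3.7]{yau}. What we
contribute is the reduction of the bimodule theorem to the algebra
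case, arranged so that each step is carried out only once.

Section~\ref{sec:prelim} fixes the notation, and
Section~\ref{sec:link} introduces the fiberwise linking algebra. Its
Fedosov derivative is constructed in Section~\ref{sec:der}. We read
off the bimodule in Section~\ref{sec:bimod} and the Hermitian metric
in Section~\ref{sec:herm}, and close with some remarks in
Section~\ref{sec:concl}.

\section{Preliminaries on the Weyl bundle}
\label{sec:prelim}

Throughout, $(M,\omega)$ is a symplectic manifold with a torsion-free
symplectic connection $\nabla$, and
$\Omega = \sum_{k \ge 1} \lambda^k \Omega_k$ is a formal series of
closed two-forms. For a complex vector bundle $V \to M$ we put
\begin{equation}
    \W(V) = \prod_{k=0}^\infty \Gamma^\infty
    \left({\textstyle\bigvee^k} T^*M \otimes
      {\textstyle\bigwedge^\bullet} T^*M \otimes V\right)[[\lambda]],
\end{equation}
and we write $\W$ if $V$ is the trivial line bundle $\mathbb{C}$.
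Locally, the elements are $V$-valued differential forms depending
formally on $\lambda$ and on fiber coordinates $y^i$ of $TM$. The form
degree of $a$ is written $|a|$. The \emph{total degree} counts each
$y^i$ once and $\lambda$ twice, and $a^{(k)}$ is the component of $a$
of total degree $k$.

Let $\sigma$ be the projection onto $\Gamma^\infty(V)[[\lambda]]$
which sets $y^i = 0$ and $dx^i = 0$. The operators
$\delta = dx^i \wedge \partial_{y^i}$ and
$\delta^* = y^i \iota_{\partial/\partial x^i}$ have square zero, and
their anticommutator is $k+l$ on $l$-forms of degree $k$ in $y$. On
such forms let $\delta^{-1} = \delta^*/(k+l)$, with $\delta^{-1} = 0$
if $k+l=0$. Then $\delta^{-1}$ raises the total degree by one, and
\begin{equation}
    \label{eq:hodge}
    \delta^2 = 0, \qquad (\delta^{-1})^2 = 0, \qquad
    \sigma + \delta\delta^{-1} + \delta^{-1}\delta = \id.
\end{equation}

Let $F$ be a complex vector bundle with a connection of curvature
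$R^F$. The fiberwise Weyl product
\begin{equation}
    \label{eq:weyl}
    a \circ b =
    \exp\left(\frac{\im\lambda}{2} \Lambda^{kl}
      \partial_{y^k}\partial_{z^l}\right)
    a(y) \wedge b(z) \Big|_{z=y},
\end{equation}
where $\Lambda^{kl} = -\omega^{kl}$ and $(\omega^{kl})$ is the inverse
of $(\omega_{kl})$, makes $\W(\End(F))$ an associative algebra with
unit $\one = \id_F$. It respects both degrees. All commutators
$\ad(a)b = [a,b]$ and all derivations are understood to be graded by
the form degree. The connections induce a covariant exterior
derivative $D$ on $\W(\End(F))$, which preserves the total degree. In
terms of the curvature tensor of $\nabla$ we set
\begin{equation}
    R = \tfrac{1}{4}\, \omega_{lm} R^m_{kij}\, y^l y^k\,
    dx^i \wedge dx^j
    \quad \textrm{and} \quad
    \bR = (R + \Omega)\one - \im\lambda R^F.
\end{equation}
The following facts are standard \cite[Chap.~5]{fedosov:96}.

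\begin{lemma}
    \label{lemma:Q}
    The operator $Q = D - \delta$ is a derivation of $\circ$ with
    $Q^2 = \il\ad(\bR)$ and $Q\bR = 0$.
\end{lemma}
\begin{proof}
    By \eqref{eq:weyl}, $\delta$ is a derivation. So is $D$, because
    $\omega$ and the composition of endomorphisms are parallel. As
    $\nabla$ has no torsion, $D\delta + \delta D = 0$. Hence $Q^2$ is
    the curvature of the induced connection,
    \[
        Q^2 = D^2 = -\tfrac{1}{2} R^m_{kij}\, y^k\,
        dx^i \wedge dx^j\, \partial_{y^m} + \ad(R^F).
    \]
    Since $R$ is scalar and quadratic in $y$, \eqref{eq:weyl} gives
    $\il\ad(R\one) = \omega^{lm} (\partial_{y^l} R)\, \partial_{y^m}$.
    This is the first term above, as $\omega_{lm}R^m_{kij}$ is
    symmetric in $l$ and $k$. The form $\Omega\one$ is central.
    Finally, $\delta R = 0$, $DR = 0$ and $DR^F = 0$ are the classical
    Bianchi identities, $D\Omega = d\Omega = 0$, and $\delta$
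    annihilates $R^F$ and $\Omega$, which do not depend on $y$.
\end{proof}

\section{The fiberwise linking algebra}
\label{sec:link}

Let $E \to M$ be a complex vector bundle with a connection $\nabla^E$
of curvature $R^E$. From now on we take $F = E \oplus \mathbb{C}$ with
the connection $\nabla^E \oplus d$, so that
\begin{equation}
    \A := \W(\End(F)) =
    \begin{pmatrix}
        \W(\End(E)) & \W(E) \\
        \W(E^*)     & \W
    \end{pmatrix}.
\end{equation}
We regard the four blocks as subspaces of $\A$. In particular,
$b \in \W$ sits in the lower right corner, whereas
$b\one = \diag(b\,\id_E, b)$. The fiberwise actions of $\W(\End(E))$
and $\W$ on $\W(E)$ are now instances of matrix multiplication. Each
of $\delta$, $\delta^{-1}$, $\sigma$ and $D$ preserves the blocks. As
in \cite{waldmann}, the restrictions of $D$ to $\W(\End(E))$, $\W(E)$
and $\W$ are called $D'$, $D^E$ and $D$.

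To keep division by $\lambda$ under control we use the diagonal
matrices which are scalar modulo $\lambda$,
\begin{equation}
    \Sc = \{\, b\one + \lambda a \mid
    b \in \W,\ a \in \W(\End(E)) \,\};
\end{equation}
compare \cite{aastrup,dobrski} for restrictions of this kind. The
space $\Sc$ is the product of its homogeneous parts, is stable under
$\delta$, $\delta^{-1}$ and $D$, and contains
$\bR = (R+\Omega)\one - \im\lambda R^E$.

\begin{lemma}
    \label{lemma:S}
    For $x \in \Sc$ the derivation $\il\ad(x)$ is defined on $\A$. It
    preserves $\Sc$ and each of the four blocks.
\end{lemma}
\begin{proof}
    By \eqref{eq:weyl}, $b\one$ is central modulo $\lambda$, so
    $[x,\A] \subseteq \lambda\A$. The blocks are preserved because $x$
    is diagonal. In
    \[
        \tfrac{1}{\lambda}[b\one + \lambda a, b'\one + \lambda a']
        = \tfrac{1}{\lambda}[b,b']\one
        + [b\one,a'] + [a,b'\one] + \lambda[a,a']
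    \]
    the first term lies in $\W\one$ and the others lie in
    $\lambda\W(\End(E))$.
\end{proof}

\section{The Fedosov derivative of the linking algebra}
\label{sec:der}

For a one-form $\br \in \Sc$ of total degree $\ge 3$ consider the
derivation
\begin{equation}
    \bD = -\delta + D + \il\ad(\br)
\end{equation}
of $\A$ and the $\mathbb{C}[[\lambda]]$-linear operator
\begin{equation}
    \label{eq:U}
    U = \id - \delta^{-1}\Big(D + \il\ad(\br)\Big)
      = \sigma + \delta\delta^{-1} - \delta^{-1}\bD.
\end{equation}
The two expressions agree by \eqref{eq:hodge}. The first shows that
$\id - U$ raises the total degree. Thus $U$ is invertible, with
$U^{-1} = \sum_{n \ge 0} (\id - U)^n$, and both $U$ and $U^{-1}$
preserve the form degree and the blocks. The second expression yields
the flatness of $\bD$ as well as its kernel. We obtain the following
version of Fedosov's theorems \cite[Sect.~5.3]{fedosov:96}.

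\begin{theorem}
    \label{thm:fedosov}
    Exactly one one-form $\br \in \Sc$ of total degree $\ge 3$
    satisfies
    \begin{equation}
        \label{eq:r}
        \delta\br = \bR + D\br + \il\, \br\circ\br
        \quad \textrm{and} \quad
        \delta^{-1}\br = 0.
    \end{equation}
    For this $\br$ one has $\bD^2 = 0$, and $\sigma$ maps the
    zero-forms in $\ker\bD$ bijectively onto
    $\Lk := \Gamma^\infty(\End(F))[[\lambda]]$, with inverse
    $\btau = U^{-1}|_{\Lk}$.
\end{theorem}
\begin{proof}
    A one-form with $\delta^{-1}\br = 0$ satisfies
    $\delta^{-1}\delta\br = \br$. Hence \eqref{eq:r} implies
    \begin{equation}
        \label{eq:rec}
        \br = \delta^{-1}\Big(\bR + D\br + \il\, \br\circ\br\Big).
    \end{equation}
    Since $\bR$ has total degree $\ge 2$ and
    $\br\circ\br = \frac{1}{2}[\br,\br]$, Lemma~\ref{lemma:S} shows
    that the right hand side is again a one-form in $\Sc$ of total
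    degree $\ge 3$. Its component of degree $k$ involves only the
    $\br^{(j)}$ with $j < k$. So \eqref{eq:rec} has exactly one
    solution.

    This solution satisfies $\delta^{-1}\br = 0$, and we have to show
    that the two-form $K = \bR + Q\br + \il\, \br\circ\br$ vanishes.
    Equation \eqref{eq:rec} says that $\delta^{-1}K = 0$. By
    Lemma~\ref{lemma:Q} and $[\br\circ\br,\br] = 0$,
    \[
        QK = \il[\bR,\br] + \il[Q\br,\br] = \il[K,\br],
    \]
    that is, $\bD K = 0$. As $\sigma K = 0$, \eqref{eq:U} gives
    $UK = 0$, and so $K = 0$. Consequently
    \[
        \bD^2 = Q^2 + \il\ad(Q\br) + \Big(\il\ad(\br)\Big)^2
              = \il\ad(K) = 0.
    \]

    Using \eqref{eq:U} again, with $\sigma\bD = 0 = \delta\sigma$, we
    find
    \begin{equation}
        \label{eq:conj}
        U\bD = \delta\delta^{-1}\bD = -\delta U.
    \end{equation}
    Thus $U$ maps the zero-forms in $\ker\bD$ bijectively onto the
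    zero-forms in $\ker\delta$, which are the elements of $\Lk$. On
    the zero-forms in $\ker\bD$, \eqref{eq:U} reduces to $U = \sigma$.
\end{proof}

The zero-forms in $\ker\bD$ form a subalgebra, so
\begin{equation}
    \label{eq:diamond}
    X \diamond Y = \sigma\big(\btau(X) \circ \btau(Y)\big)
\end{equation}
is an associative $\mathbb{C}[[\lambda]]$-bilinear product on $\Lk$.
For $X \in \Gamma^\infty(\End(F))$ the geometric series for $U^{-1}$
shows that each $\btau(X)^{(k)}$ is a differential operator applied to
$X$, with $\btau(X)^{(0)} = X$ and $\btau(X)^{(1)} = y^i\nabla_i X$.
Therefore $\diamond$ is bidifferential in each order, and
\begin{equation}
    \label{eq:first}
    X \diamond Y = XY
    + \frac{\im\lambda}{2}\Lambda^{kl}\,\nabla_k X\,\nabla_l Y
    + O(\lambda^2).
\end{equation}
Since $\btau$ preserves the blocks, $\diamond$ obeys the rules of
block multiplication. The projections $p = \diag(\id_E,0)$ and
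$q = \diag(0,1)$ are parallel and commute with $\br$. Hence
$\btau(p) = p$ and $\btau(q) = q$, and $\diamond$-multiplication by
$p$ or $q$ is undeformed.

\section{The bimodule as a block, and Morita equivalence}
\label{sec:bimod}

By the definition of $\Sc$ we can write
\begin{equation}
    \label{eq:entries}
    \br = \diag(r', r), \qquad r' = r\,\id_E - \im\lambda r^E,
\end{equation}
with $r \in \W$ and with $r^E \in \W(\End(E))$ of total degree
$\ge 1$. The two diagonal entries of \eqref{eq:r} are
\begin{align}
    \label{eq:rscalar}
    \delta r &= R + \Omega + Dr + \il\, r \circ r,
    & \delta^{-1}r &= 0, \\
    \label{eq:rprime}
    \delta r' &= R + \Omega - \im\lambda R^E + D'r'
    + \il\, r' \circ r',
    & \delta^{-1}r' &= 0.
\end{align}
These are Fedosov's equations for functions and for endomorphisms of
$E$. As in \eqref{eq:rec}, each determines its solution of total
degree $\ge 3$ degree by degree, even if negative powers of $\lambda$
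are admitted. So $r$, $r'$ and $r^E = \il(r'-r)$ are exactly the
elements used in \cite{waldmann}. On the diagonal blocks, $\bD$
restricts to Fedosov's derivatives
\begin{equation}
    \mathcal{D}' = -\delta + D' + \il\ad(r')
    \quad \textrm{and} \quad
    \mathcal{D} = -\delta + D + \il\ad(r).
\end{equation}
Accordingly, $\btau$ restricts to their Fedosov--Taylor series $\tau'$
and $\tau$, and $\diamond$ restricts to Fedosov's products $\star'$ on
$\Gamma^\infty(\End(E))[[\lambda]]$ and $\star$ on
$C^\infty(M)[[\lambda]]$. The upper right block gives the main
theorem.

\begin{theorem}[Waldmann {\cite[Thm.~3]{waldmann}}]
    \label{thm:main}
    The operator
    \begin{equation}
        \mathcal{D}^E \Psi = -\delta\Psi + D^E\Psi
        + \il\ad(r\one)\Psi + r^E \circ \Psi
    \end{equation}
    on $\W(E)$ has square zero. For $a \in \W(\End(E))$,
    $\Psi \in \W(E)$ and $b \in \W$ it obeys
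    \begin{align}
        \label{eq:left}
        \mathcal{D}^E(a \circ \Psi) &= (\mathcal{D}'a) \circ \Psi
        + (-1)^{|a|}\, a \circ \mathcal{D}^E\Psi, \\
        \label{eq:right}
        \mathcal{D}^E(\Psi \circ b) &= (\mathcal{D}^E\Psi) \circ b
        + (-1)^{|\Psi|}\, \Psi \circ \mathcal{D}b.
    \end{align}
    The map $\sigma$ is a $\mathbb{C}[[\lambda]]$-linear bijection
    from the zero-forms in $\ker\mathcal{D}^E$ onto
    $\Gamma^\infty(E)[[\lambda]]$. For $s \in \Gamma^\infty(E)$ its
    inverse $\tau^E$ is given by $\tau^E(s)^{(0)} = s$ and
    \begin{equation}
        \label{eq:tauE}
        \begin{split}
            \tau^E(s)^{(k+1)} = \delta^{-1}\Big(
            & D^E\tau^E(s)^{(k)}
            + \il \sum_{l=1}^k
              \big[r^{(l+2)}\one, \tau^E(s)^{(k-l)}\big] \\
            & + \sum_{l=1}^k (r^E)^{(l)} \circ \tau^E(s)^{(k-l)}
            \Big).
        \end{split}
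    \end{equation}
\end{theorem}
\begin{proof}
    For $\Psi \in \W(E)$, matrix multiplication and
    \eqref{eq:entries} give
    \begin{equation}
        \label{eq:block}
        \il[\br,\Psi]
        = \il\big(r' \circ \Psi - (-1)^{|\Psi|}\,\Psi \circ r\big)
        = \il\ad(r\one)\Psi + r^E \circ \Psi.
    \end{equation}
    Hence $\mathcal{D}^E$ is the restriction of $\bD$ to $\W(E)$. It
    has square zero because $\bD$ does, and \eqref{eq:left} and
    \eqref{eq:right} are the Leibniz rule of $\bD$. Since $\sigma$ and
    $\btau$ preserve the blocks, the bijection of
    Theorem~\ref{thm:fedosov} restricts to the one claimed. Formula
    \eqref{eq:tauE} is the component of degree $k+1$ of
    $U\btau(s) = s$.
\end{proof}

\begin{corollary}
    \label{cor:bimod}
    The products
    \begin{equation}
        A \bullet' s = \sigma\big(\tau'(A) \circ \tau^E(s)\big)
        \quad \textrm{and} \quad
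        s \bullet f = \sigma\big(\tau^E(s) \circ \tau(f)\big)
    \end{equation}
    make $\Gamma^\infty(E)[[\lambda]]$ a $(\star',\star)$-bimodule
    which deforms the classical one. If $E$ has rank $n \ge 1$, it is
    a Morita equivalence bimodule.
\end{corollary}
\begin{proof}
    We have $A \bullet' s = A \diamond s$ and
    $s \bullet f = s \diamond f$, so the first claim follows from the
    associativity of $\diamond$ and \eqref{eq:first}. The four blocks
    of $(\Lk,\diamond)$ form a Morita context. By Morita's theorem
    \cite[Sect.~3.12]{jacobson}, such a context is an equivalence if
    the products of off-diagonal elements span both diagonal blocks.
    These spans are ideals, so it suffices to find an invertible
    element in each. As $E$ is a direct summand of a trivial bundle,
    there are finitely many sections $e_j$ of $E$ and $e^j$ of $E^*$
    with $\sum_j e_j e^j = p$. Taking the trace gives
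    $\sum_j e^j e_j = nq$. Thus
    $\sum_j e_j \diamond e^j = p + O(\lambda)$ and
    $\sum_j e^j \diamond e_j = nq + O(\lambda)$ are invertible in
    their blocks.
\end{proof}

The Fedosov class of the star product defined by \eqref{eq:rscalar} is
$[\omega] + [\Omega]$, and its characteristic class is
$c(\star) = \frac{1}{\im\lambda}([\omega] + [\Omega])$. This is the
normalization of \cite{waldmann}; for the identification with
Deligne's class see \cite{neumaier}.

\begin{corollary}
    \label{cor:class}
    If $E = L$ is a line bundle, then $\star'$ is a Fedosov star
    product on $M$, and $c(\star') = c(\star) + 2\pi\im\, c_1(L)$.
\end{corollary}
\begin{proof}
    Here $\End(L) = \mathbb{C}$ and $D' = D$, so \eqref{eq:rprime} is
    \eqref{eq:rscalar} with $\Omega - \im\lambda R^L$ in place of
    $\Omega$. Hence $c(\star') - c(\star) = -[R^L]$, while
    $c_1(L) = \frac{\im}{2\pi}[R^L]$.
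\end{proof}

\section{The Hermitian case}
\label{sec:herm}

Suppose that $\Omega$ is real and that $\nabla^E$ preserves a
Hermitian fiber metric $h$, antilinear in its first argument. Give $F$
the orthogonal sum of $h$ and the standard metric of $\mathbb{C}$.
Taking adjoints in $\End(F)$ conjugates the functions in the lower
right block and exchanges the off-diagonal blocks, with
$s^* = h(s,\cdot)$ for $s \in \Gamma^\infty(E)$. We extend $^*$ to
$\A$ coefficientwise, treating $\lambda$, the $y^i$ and the real
differential forms as real. The fiberwise metric of \cite{waldmann} is
then $H(\Psi,\Psi') = \Psi^* \circ \Psi'$, and the deformed metric is
defined there as
\begin{equation}
    \bh(s,s') = \sigma\big(H(\tau^E(s),\tau^E(s'))\big).
\end{equation}

\begin{lemma}
    \label{lemma:real}
    The maps $\bD$ and $\btau$ commute with $^*$. Consequently
    \begin{equation}
        \label{eq:real}
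        (X \diamond Y)^* = Y^* \diamond X^*
        \quad \textrm{and} \quad
        \bh(s,s') = s^* \diamond s'.
    \end{equation}
\end{lemma}
\begin{proof}
    As $\Lambda$ is real and antisymmetric, \eqref{eq:weyl} gives
    $(a \circ b)^* = (-1)^{|a||b|}\, b^* \circ a^*$. The involution
    preserves $\Sc$ and commutes with $\delta$, $\delta^{-1}$,
    $\sigma$ and $D$. It fixes $\bR$ because $(R^E)^* = -R^E$. Hence
    $\br^*$ solves \eqref{eq:r}, and $\br^* = \br$ by uniqueness. It
    follows that $[\br,a]^* = -[\br,a^*]$, so $^*$ commutes with
    $\bD$, $U$ and $\btau$. Now \eqref{eq:real} follows from
    \eqref{eq:diamond}.
\end{proof}

In particular, $\star$ and $\star'$ are Hermitian deformations. The
ring $\mathbb{R}[[\lambda]]$ is ordered by the sign of the lowest
non-zero coefficient. As in \cite{bw:00}, we write $f \ge 0$ if
$\mu(f) \ge 0$ for every $\mathbb{C}[[\lambda]]$-linear functional
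$\mu$ on $C^\infty(M)[[\lambda]]$ which is non-negative on all squares
$\cc{g} \star g$.

\begin{theorem}[Waldmann {\cite[Thm.~4]{waldmann}}]
    \label{thm:herm}
    The map $\bh$ is a $\mathbb{C}[[\lambda]]$-sesquilinear
    deformation of $h$. For $s, s' \in \Gamma^\infty(E)[[\lambda]]$,
    $f \in C^\infty(M)[[\lambda]]$ and
    $A \in \Gamma^\infty(\End(E))[[\lambda]]$ one has
    \begin{gather}
        \bh(s,s') = \cc{\bh(s',s)}, \qquad \bh(s,s) \ge 0, \\
        \bh(s, s' \bullet f) = \bh(s,s') \star f, \qquad
        \bh(A \bullet' s, s') = \bh(s, A^* \bullet' s').
    \end{gather}
\end{theorem}
\begin{proof}
    By \eqref{eq:real}, the three equalities are the identities
    $s^*s' = (s'^*s)^*$, $s^*(s'f) = (s^*s')f$ and
    $(As)^*s' = s^*(A^*s')$, read in the $^*$-algebra
    $(\Lk,\diamond)$. Sesquilinearity is clear, and \eqref{eq:first}
    gives the classical limit.

    For positivity we use the familiar normalization of a frame.
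    Choose finitely many sections $v_j$ spanning every fiber of $E$.
    Then $G = \sum_j v_j v_j^*$ is positive definite, and
    $e_j = G^{-1/2}v_j$ satisfies $\sum_j e_j e_j^* = p$. The element
    $B = \sum_j e_j \diamond e_j^* = p + O(\lambda)$ is Hermitian, so
    the binomial series for $B^{-1/2}$ with respect to $\star'$
    defines a Hermitian $C$ with $C \diamond B \diamond C = p$. With
    $f_j = e_j^* \diamond C \diamond s$ we obtain
    \[
        \bh(s,s) = s^* \diamond C \diamond B \diamond C \diamond s
        = \sum\nolimits_j \cc{f_j} \star f_j \ge 0.
    \]
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Theorem~\ref{thm:fedosov} takes the same steps as the construction of
the scalar Fedosov star product, and apart from Lemma~\ref{lemma:S}
and the identity \eqref{eq:block} the bimodule requires nothing more.
Lemma~\ref{lemma:S} replaces the Laurent extension and the inductions
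on powers of $\lambda$ behind \cite[Lems.~4--6]{waldmann}. The
identity \eqref{eq:block} replaces the computation of $(D^E)^2$ and
$(\mathcal{D}^E)^2$, the verification of the module Leibniz rules, and
both contraction arguments for $\tau^E$. We end with three remarks.
\begin{enumerate}
\item The compatibility of $H$ with the Fedosov derivatives, a
    separate computation in \cite{waldmann}, is by
    Lemma~\ref{lemma:real} the Leibniz rule of $\bD$ for
    $\Psi^* \circ \Psi'$.
\item Equation \eqref{eq:conj} holds in all form degrees. Thus
    $\mathcal{D}^E$ is conjugate to $-\delta$, and
    $(\W(E),\mathcal{D}^E)$ is a resolution of the deformed bimodule.
    The lower left block provides the inverse bimodule, on
    $\Gamma^\infty(E^*)[[\lambda]]$, together with its resolution.
\item Like \cite{waldmann}, we have constructed one distinguished
    deformation. The uniqueness of deformed vector bundles and the
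    full classification of star products up to Morita equivalence are
    separate results, for which we refer to \cite{bw:00,bw:02}.
\end{enumerate}

\end{document}
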